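\documentclass[11pt]{article}
\usepackage{amsmath}
\newcommand{\Oe}[1]{\langle{\cal O}_8({#1})\rangle}
\newcommand{\sS}{{}^3\!S_1}
\newcommand{\sZ}{{}^1\!S_0}
\newcommand{\sP}[1]{{}^3\!P_{#1}}
\newcommand{\sla}[1]{{\not\!#1}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cP}{{\cal P}}
\newcommand{\head}[1]{\bigskip\noindent{\bf\boldmath #1}}

\begin{document}

\title{\large\bf QUARKONIUM POLARIZATION AT LARGE TRANSVERSE MOMENTUM
BEYOND DOUBLE LOGARITHMS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
I resum gluon fragmentation into transversely polarized $J/\psi$ near
$z=1$ with next-to-leading logarithmic accuracy. All colour-octet channels
and both polarizations share one Sudakov factor, which therefore cancels in
the polar asymmetry. The larger $P$-wave exponent in current use is traced
to an ${\cal O}(\epsilon)$ term omitted in a two-loop matching, and the
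affected logarithmic coefficients are corrected.
\end{abstract}

A $J/\psi$ with large transverse momentum $p_t$ descends mostly from a gluon
\cite{BF}. It inherits the gluon's transverse polarization if heavy-quark
spin is conserved at long distances \cite{CW,BR}, and Ref.~\cite{Ben} singled
this out as the decisive test of non-relativistic QCD (NRQCD) \cite{BBL}. The
measured asymmetry $\lambda=(\sigma_T-2\sigma_L)/(\sigma_T+2\sigma_L)$ reaches
only about $0.3$ \cite{CMS}. Recent analyses obtain weak polarization from a
cancellation between the $\sS^{(8)}$ and $\sP{J}^{(8)}$ contributions to
$\sigma_T$ \cite{BCVW,CGM}, which makes the relative size of the two
coefficients crucial. Both contain large logarithms when the momentum
fraction $z$ approaches one, and these have been treated in three ways.
The {\em fixed-order approach} keeps them order by order. The $\sS^{(8)}$
coefficient is known to second \cite{BL,MQZ} and third \cite{FJS} order in
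$\alpha_s$, and the unpolarized $P$-wave coefficients to third order
\cite{ZMMC}.
The {\em soft-gluon factorization approach} \cite{SGF} resums them by evolving
a non-perturbative distribution, for which a model is supplied.
The {\em double-logarithmic resummation} of Chung, Kim and Lee \cite{CKL} is
the most advanced one that keeps the local NRQCD matrix elements. In moment
space it multiplies the $\sS^{(8)}$ term by
$\exp(-\alpha_sN_c\ln^2\!N/\pi)$ and the $P$-wave terms by the $4/3$ power of
this factor. The $\sZ$ channels were recently added \cite{Chung}, while the
longitudinal $P$-wave term is left unresummed. The NRQCD fit of \cite{CGM}
follows \cite{CKL}.

This note goes beyond that accuracy and also changes the leading term.
Eq.~(\ref{main}) gives the transverse rate with next-to-leading logarithmic
(NLL) accuracy. It has the same exponent for $S$- and $P$-waves. The factor
$4/3$ is shown to be an artefact, and the two-loop coefficients from which it
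can be read off are replaced by (\ref{q}). The longitudinal rate has the same
exponent as well, so that $\lambda$, given in (\ref{lam}), contains no
threshold double logarithms. The derivations assume NRQCD factorization and
use the expansion by regions and soft--collinear decoupling \cite{EFT}. I keep
the usual channels $\sS^{(1,8)}$, $\sZ^{(8)}$ and $\sP{J}^{(8)}$ for $J/\psi$,
and $\sS^{(8)}$ and $\sP{J}^{(1)}$ for $\chi_J$.

\head{Factorization at large moments.}
If the gluon spectrum falls as $p_t^{-N}$, the cross sections $\sigma_{T,L}$
are proportional to the moments
$\tilde D_{T,L}(N)=\int_0^1dz\,z^{N-1}D_{T,L}(z)$ of the fragmentation
functions. Here $T$ is the sum of both transverse helicities. For quark mass
$m$ put
\[
M=2m,\qquad L=\ln(Ne^{\gamma_E}),\qquad \mu_N=Me^{-L},\qquad a=\alpha_s/\pi .
\]
The coupling obeys $da/d\ln\mu=-b_0a^2-b_1a^3$, with $b_0=(11N_c-2n_f)/6$ and
$b_1=(17N_c^2-5N_cn_f-3C_Fn_f)/12$. In $d=4-2\epsilon$ dimensions a factor
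$(4\pi)^\epsilon\Gamma(1+\epsilon)$ is absorbed into $\mu^{2\epsilon}$.

In the rest frame of the pair, the Wilson line $\Phi_n$ in the definition of
$D$ points along $n=(1,0,0,1)$. Let $k^+=n\cdot k$ and $k^-=2k^0-k^+$. Up to
$1/N$ corrections, the moment weights the unobserved radiation $X$ by
$\exp(-Nk_X^+/M)$. Hard modes, $k\sim M$, are therefore virtual. Real
radiation is either soft, $k\sim M/N$, or collinear,
$(k^+,k^-,k_\perp)\sim M(1/N,1,N^{-1/2})$.

Integrate out the hard modes. Each transverse collinear gluon field in the
resulting operators costs $N^{-1/2}$, so the leading operators have none.
Three symmetries then restrict them to all orders in $\alpha_s$. Colour
conservation makes the pair an octet, joined to $\Phi_n$ by $\delta^{ab}$.
Under charge conjugation the gluon matrix goes to minus its transpose, while
$T^a$ in the quark bilinear goes to its transpose times $(-1)^{l+s}$, so the
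sum $l+s$ of orbital angular momentum and spin is odd. Rotations about the
axis require $J_z=\pm1$. Among our channels only
\begin{equation}
J^{ib}=\Phi_n^{ba}\,\psi^\dagger\sigma^iT^a\chi,\qquad i=1,2,
\label{J}
\end{equation}
survives. In particular there is no $\sP{J}$ operator. The collinear matrix
element of (\ref{J}) depends only on $k_X^+$, from which no boost-invariant
scale can be formed, and is trivial in dimensional regularization. Hence, for
a quarkonium state $H$,
\begin{equation}
\tilde D_T(N,\mu)=d_0\,C(\mu)\,F(N,\mu),\qquad
F=\frac32\sum_{i,b,X}e^{-Nk_X^+/M}\,|\langle H+X|J^{ib}|0\rangle|^2,
\label{fact}
\end{equation}
where $d_0=\pi\alpha_s(M)/[3(N_c^2-1)m^3]$, and $C=1+{\cal O}(a)$ does not
depend on $N$ or $H$. The function $F$ is a shape function of the type
introduced in \cite{BRW} (see also \cite{SGF,Chung23}), and (\ref{fact})
parallels heavy-quark fragmentation \cite{Neu}. A spin flip by a soft gluon
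costs $k/m\sim1/N$ in the amplitude. The spin of the pair thus stays
transverse at leading power. For $\chi_J$, the label $T$ refers to this spin
and the helicities of $\chi_J$ are summed.

At large $N$ the evolution equation of a gluon fragmentation function is
$d\ln\tilde D/d\ln\mu=-2\Gamma L+(\mbox{terms independent of }N)$ \cite{Kor},
where
\[
\Gamma=N_c\,(a+g_2a^2+\dots),\qquad
g_2=\Big(\frac{67}{36}-\frac{\pi^2}{12}\Big)N_c-\frac{5n_f}{18}.
\]
Since $C$ is independent of $N$, and $N$ enters $F$ only through $\mu_N$,
\begin{equation}
\frac{d\ln F}{d\ln\mu}=-2\Gamma\,t+N_c\,a+{\cal O}(a^2),
\qquad t=\ln\frac{\mu}{\mu_N}.
\label{rge}
\end{equation}
The term $N_ca$ is computed below, and the omitted terms contain no
logarithm. At one loop this agrees with the $S$-wave kernel of \cite{SGF}.
The essential point is that (\ref{rge}) renormalizes an operator and so holds
{\em for every final state}. A $P$-wave pair arises at leading power only
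through dipole emission inside $F$. It cannot have a Sudakov exponent of its
own.

\head{The transverse rate.}
When $\mu_N\gg mv^2$, where $v$ is the quark velocity in the bound state, $F$
can be expanded in local matrix elements. The coefficients are integrals with
static quarks and the single scale $\mu_N$. They are free of logarithms if
both $\mu$ and the NRQCD scale $\mu_\Lambda$ are set to $\mu_N$.

I neglect corrections of order $1/N$ and $Nv^2$. Coulomb exchange before the
dipole emission is counted with the latter, since $v$ is at least of order
$\alpha_s$. It is a series in $\alpha_s[m/(-k^0-i0)]^{1/2}$, whose first term
is imaginary, so it affects the rate from order $N\alpha_s^2$ on.

With $y=k^-/k^+$, the one-gluon phase space is
\[
\frac{g^2\,d^{d-1}k}{(2\pi)^{d-1}2k^0}
=\frac{a}{4}\,\frac{\mu^{2\epsilon}\,(k^+)^{1-2\epsilon}\,y^{-\epsilon}}
{\Gamma(1+\epsilon)\Gamma(1-\epsilon)}\,dk^+dy,
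\qquad k^0=\frac{k^+(1+y)}{2},
\]
and virtual corrections are scaleless. The $k^+$ integral always gives
\begin{equation}
I=\mu^{2\epsilon}\!\int_0^\infty\!
\frac{dk^+\,e^{-Nk^+/M}}{(k^+)^{1+2\epsilon}}
=-\frac{e^{2\epsilon t}}{2\epsilon}\,(1+2\zeta_2\epsilon^2+\dots).
\label{I}
\end{equation}

For an $S$-wave pair the squared eikonal current is
$N_c[2/(k^0k^+)-1/(k^0)^2]$. The $y$ integral leaves
$aN_c(1/\epsilon-1)I$. After subtraction of the poles, the coefficient of
$\Oe{\sS}$ is
\begin{equation}
1+aN_c\,(-t^2+t-\zeta_2).
\label{soft}
\end{equation}
This fixes the last term in (\ref{rge}). It also reproduces the large-$N$
limit of the known one-loop function (\cite{BL,MQZ}, as given in Eqs.~(3.7)
and (3.8) of \cite{ZMMC}), provided that $C(M)=1+ah$ with
\[
h=\frac53\,b_0+\frac{2}{N_c}+N_c\Big(\frac83\ln2-\frac{\pi^2}{6}\Big).
\]

For a $P$-wave pair with relative momentum ${\bf p}$, the emission amplitude
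is $g\,\{T^a,T^b\}\,{\bf p}\cdot\boldsymbol{\varepsilon}/(mk^0)$. The colour
factor is $(N_c^2-4)/N_c$ for an octet final state and $2/N_c$ for a singlet.
The polarization sum is $\sin^2\theta=4y/(1+y)^2$ for ${\bf p}$ along the
axis, and $d-2$ when summed over all directions of ${\bf p}$. The $y$
integrals are beta functions. They give the colour factor times
\begin{equation}
\frac{2a}{3}\,\frac{{\bf p}^2}{m^2}\,I\times
\begin{cases}1-\epsilon^2 & (l_z=0),\\ 1-\epsilon/2 & (l_z=\pm1).\end{cases}
\label{dip}
\end{equation}
The pole is infrared and belongs to $\Oe{\sS}$, which evolves as
\begin{equation}
\frac{d\Oe{\sS}}{d\ln\mu}=(a+\gamma_1a^2)\,\cP,\qquad
m^2\cP=\begin{cases}
6\,\dfrac{N_c^2-4}{N_c}\,\Oe{\sP0} & (J/\psi),\\[3mm]
\dfrac{4C_F}{3N_c}\,\langle{\cal O}_1(\sP{J})\rangle & (\chi_J).
\end{cases}
\label{mix}
\end{equation}
The finite remainder of (\ref{dip}) is $a\cP\,(Q-t)$, where $Q$ is one
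quarter of the probability for $l_z=\pm1$. This probability is $2/3$ for
$J/\psi$. For $\chi_{0,1,2}$ with transverse spin, the Clebsch--Gordan
coefficients give $1$, $1/2$ and $7/10$. Thus
\[
Q=\frac16\quad(J/\psi),\qquad
Q=\frac14,\ \frac18,\ \frac7{40}\quad(\chi_{0,1,2}),
\]
in agreement with the known endpoint constants \cite{BC}. The two-loop term in
(\ref{mix}) follows from the poles in Eqs.~(3.9) and (3.10) of
\cite{ZMMC}:\footnote{The two-loop pole term, normalized to the one-loop term
$a/\epsilon$, must be $a^2(-b_0/4\epsilon^2+\gamma_1/2\epsilon)$. I use the
double pole to fix its overall sign.}
\[
\gamma_1=\frac{(47-r\pi^2)N_c-5n_f}{18},\qquad
r=3\ \ (\mbox{octet}),\quad r=12\ \ (\mbox{singlet}).
\]

It remains to integrate (\ref{rge}) from $\mu_N$ to $M$, and (\ref{mix}) from
$\mu_\Lambda$ to $\mu_N$. Write $a$, $a_N$ and $a_\Lambda$ for the coupling
at $M$, $\mu_N$ and $\mu_\Lambda$. With $x=b_0a\ln(M/\mu)$, the running
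coupling is $a/(1-x)-(b_1/b_0)\,a^2\ln(1-x)/(1-x)^2$, and the integrals are
elementary. The result is
\begin{equation}
\boxed{\ \tilde D_T(N,M)=d_0\,\big[1+ah-a_NN_c\zeta_2\big]\;
e^{E(N)}\;\Omega(N)\ }
\label{main}
\end{equation}
where, with $\tau=b_0aL$ and $\ell=\ln(1-\tau)$,
\begin{align}
E&=-\frac{2N_c}{b_0^2}\Big[\frac{\tau+(1-\tau)\ell}{a}-g_2(\tau+\ell)
+\frac{b_1}{b_0}\Big(\tau+\ell+\frac{\ell^2}{2}\Big)+\frac{b_0\ell}{2}\Big],
\label{E}\\
\Omega&=\Oe{\sS}_{\mu_N}+Q\,a_N\cP\nonumber\\
&=\Oe{\sS}_{\mu_\Lambda}+\cP\Big[\frac1{b_0}\ln\frac{a_\Lambda}{a_N}
+\frac{\gamma_1-b_1/b_0}{b_0}\,(a_\Lambda-a_N)+Q\,a_N\Big].
\label{Om}
\end{align}
This sums the terms $a^kL^{k+1}$ and $a^kL^k$ in $E$ and the terms $a^kL^k$
in $\Omega$. It also contains every leading-power logarithm of the first
correction in each channel. At fixed coupling $E=-aN_cL^2+\dots$ for $S$- and
$P$-waves alike.

\head{The $P$-wave coefficients at two loops.}
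Eq.~(\ref{main}) can be tested against the two-loop calculation of
\cite{ZMMC}. Set $\mu_\Lambda=M$ and expand. The term proportional to $\cP$
is $d_0\,a\cP\,\tilde f(N)$, where, up to a constant of order $a$,
\[
\tilde f=(Q-L)\Big\{1+a\big[h+N_c(-L^2+L-\zeta_2)\big]\Big\}
+a\Big[-\frac{b_0}{2}L^2+(b_0Q-\gamma_1)L\Big].
\]
The distributions $\cD_k=[\ln^k(1-z)/(1-z)]_+$ have the large-$N$ moments
$-L$, $(L^2+\zeta_2)/2$ and $-(L^3+3\zeta_2L+2\zeta_3)/3$ for $k=0,1,2$. The
order-$a$ part of $f(z)$ therefore contains $a\sum_kq_k\cD_k$, with
\begin{equation}
q_2=-3N_c,\quad q_1=-2N_c(1+Q)-b_0,\quad
q_0=\frac{\pi^2}{3}N_c-Q(N_c+b_0)+h+\gamma_1 .
\label{q}
\end{equation}
For $\sP0^{(1)}$ we have $Q=1/4$ and $r=12$. The published values are given
in Eq.~(3.12) of \cite{ZMMC}, and must be multiplied by $3/4$ for the present
normalization. The comparison reads
\begin{center}
\renewcommand{\arraystretch}{1.5}
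\begin{tabular}{c|c|c}
 & Eq.~(\ref{q}) & Ref.~\cite{ZMMC}\\ \hline
$q_2$ & $-3N_c$ & $-4N_c$\\
$q_1$ & $-\frac{13}{3}N_c+\frac13n_f$ & $-\frac{16}{3}N_c+\frac13n_f$\\ \hline
$q_0$ & \multicolumn{2}{c}{both:
$\big(\frac{119}{24}-\frac{\pi^2}{2}+\frac83\ln2\big)N_c
+\frac{2}{N_c}-\frac34n_f$}
\end{tabular}
\end{center}
The most intricate coefficient agrees term by term. The difference is
$aN_c(\cD_2+\cD_1)$, and its first term is the factor $4/3$.

The difference arises in the matching. Let $d_0\,s(z,\epsilon)$ be the
$\sS^{(8)}$ coefficient. In the same units as $f$, the matching condition for
a $P$-wave state is
\begin{equation}
f_{\rm QCD}(z,\epsilon)=f(z)-\frac{1}{2\epsilon}\,s(z,\epsilon)+\dots,
\label{match}
\end{equation}
where the dots stand for the two-loop poles of $\Oe{\sS}$, which multiply
$\delta(1-z)$. The short-distance subgraphs that multiply the infrared pole
are $d$-dimensional, so $s$ is needed through order $\epsilon$. With another
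infrared regulator the pole would be a logarithm, the product
$\epsilon\times1/\epsilon$ would be absent from both sides, and $f$ must come
out the same. In Eq.~(3.7) of \cite{ZMMC}, however, the one-loop part of $s$
is taken at $\epsilon=0$, apart from a $z$-independent prefactor.

To find the missing term, consider $g^*(K)\to Q\bar Q[\sS^{(8)}](P)+g(k)$ in
the gauge $n\cdot A=0$. Let $e$ and $\varepsilon$ be the polarization vectors
of the pair and the emitted gluon, and define
\[
\bar e=e-\frac{e^+}{P^+}P,\qquad
j^\mu(e)=\frac{P\!\cdot\!\varepsilon\;e^\mu+e\!\cdot\!\varepsilon\;k^\mu
-e\!\cdot\!k\;\varepsilon^\mu}{P\cdot k}.
\]
Terms along $K^\mu$ or $n^\mu$ vanish against the polarization vector
$\varepsilon_K$ of the fragmenting gluon. Normalize the Born vertex to
$e^\mu$. The trace for the two quark-exchange graphs gives
$j^\mu(e)=j^\mu(\bar e)-(e^+/P^+)\varepsilon^\mu$. The three-gluon graph
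gives $(2P\!\cdot\!k/M^2)\,j^\mu(\bar e)+(e^+/P^+)\varepsilon^\mu$. Their sum
is $K^2j^\mu(\bar e)/M^2$, and the gluon propagator $1/K^2$ cancels.

For transverse $e$, the numerator of $j$ is half the ordinary $g\to gg$
vertex. For longitudinal $e$ one has $\bar e=-Mn/P^+$, so that
$\varepsilon_K\cdot j=M(1-z)\,\varepsilon_K\cdot\varepsilon/(zP\cdot k)$. The
denominator is $2P\cdot k=(k_T^2+\Delta)/[z(1-z)]$, where $\Delta=(1-z)^2M^2$
and $k_T$ is measured from $K$. For $z<1$, before renormalization,
\begin{align}
s&=\frac{a\,\mu^{2\epsilon}}{2\,\Gamma(1+\epsilon)\Gamma(1-\epsilon)}
\int_0^\infty\frac{dk_T^2}{k_T^{2\epsilon}}\,
\frac{P_{gg}\,k_T^2+P_L\,\Delta}{(k_T^2+\Delta)^2}\nonumber\\
&=\frac a2\Big(\frac{\mu^2}{\Delta}\Big)^{\epsilon}
\Big[\Big(\frac1\epsilon-1\Big)P_{gg}+P_L\Big],
\label{s}
\end{align}
with $P_{gg}=2N_c[z/(1-z)+(1-z)/z+z(1-z)]$ and $P_L=2N_c(1-z)/z$. Subtracting
$aP_{gg}/2\epsilon$ and setting $\epsilon=0$ recovers the known coefficient.
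At $\mu=M$, the order-$\epsilon$ term inserted in (\ref{match}) gives
\begin{equation}
f-f_{\rm truncated}=\frac a2\Big\{P_{gg}(z)\big[\ln^2(1-z)+\ln(1-z)\big]
-P_L(z)\ln(1-z)\Big\}.
\label{corr}
\end{equation}
As $z\to1$ this is $aN_c(\cD_2+\cD_1)$, {\em exactly the difference found
above}. The full-QCD calculation of \cite{ZMMC} thus confirms all three
coefficients (\ref{q}) for $\sP0^{(1)}$. Only the subtraction has to be
changed. With $s$ truncated as printed there, (\ref{corr}) is the correction
for all $z<1$ and all four $P$-wave channels.

The truncation is not a choice of scheme. Redefining the matrix elements adds
to $f$ constant multiples of $s$ and of the lowest-order $f$, and neither
contains $\cD_2$ at this order. The origin of $4/3$ is visible in the leading
logarithms of (\ref{I}) and (\ref{s}):
\[
-\frac{e^{2\epsilon L}}{2\epsilon}
\Big[1-aN_c\Big(L^2+\frac23\epsilon L^3\Big)\Big]
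=\mbox{poles}-L+aN_c\Big(1+\frac13\Big)L^3 .
\]
The extra $1/3$ is the infrared pole times the $\epsilon L^3$ term of the
$S$-wave coefficient, and belongs to the $S$-wave term of (\ref{match}). The
first paper of \cite{CKL} reads the exponent off the finite part of a soft
function from which this term has not been subtracted.

\head{The longitudinal rate.}
With exact spin symmetry, the current (\ref{J}) yields longitudinal $J/\psi$
only through soft spin flips, at order $1/N^2$. The leading contribution is
of order $1/N$. It comes from the square of operators with one transverse
collinear gluon field, of momentum $k^-=\omega$. The pair then has $J_z=0$ or
$\pm2$. The relevant states are $\sZ^{(8)}$, $\sP{}^{(8)}$ with $l_z=s_z=0$,
and longitudinal $\sS^{(8)}$. The last has no tree-level coefficient, because
$P_L(1)=0$. The $\sS^{(1)}$ state needs two gluons and is further suppressed.

Soft gluons do not resolve the collinear gluon from $\Phi_n$. They see a
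single Wilson line along $n$ with the total colour, which is an octet. Hence
\begin{equation}
\tilde D_L=\frac1N\sum_i\int d\omega\,d\omega'\,
C_i(\omega,\mu)\,C_i^*(\omega',\mu)\,
{\cal J}_i(\omega,\omega',N,\mu)\,F_i(N,\mu),
\label{factL}
\end{equation}
where $F_i$ is defined like $F$, with another spin or orbital structure in
(\ref{J}). Since its Wilson lines are the same, $F_i$ obeys (\ref{rge}).

Now require $\tilde D_L$ to obey the evolution equation of a gluon
fragmentation function. (Mixing with quarks is suppressed by a further
$1/N$.) The $F_i$ supply the whole term $-2\Gamma L$, and the $C_i$ do not
depend on $N$. The evolution kernel of ${\cal J}_i$ is therefore independent
of $N$. By boost invariance, $N$ and $\mu$ enter ${\cal J}_i$ explicitly only
through $\mu^2N/(M\omega)$, so this kernel contains no logarithm of $\mu$
either. Evolving ${\cal J}_i$ from $M/\sqrt N$ to $M$ then produces only
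single logarithms $(aL)^k$, while evolving $F_i$ produces the same factor
$e^E$ as in (\ref{main}).

No further double logarithms come from the $\omega$ integrals, which are
dominated by $\omega\sim M$. At tree level the integrand is proportional to
$1/K^4\propto1/(M+\omega)^2$, and converges like a power at both ends. A
$1/\omega$ pole in $C_i$ is excluded, because soft emission conserves spin. I
make the usual assumption that loops, apart from the Coulomb terms set aside
above, change this power behaviour only by logarithms.

The argument can be checked on a colour-singlet pair. There $F_i$ has no cusp
term, so the kernel of ${\cal J}_i$ must contain
$-2\Gamma\ln[\mu^2N/(M\omega)]$, which integrates to $-aN_cL^2/2$. The
exponents $-aN_cL^2$ for the octet and $-aN_cL^2/2$ for the singlet are those
of the explicit $\sZ$ corrections quoted, and exponentiated, in \cite{Chung}.

For the normalization, the lowest-order $\sZ^{(8)}$ coefficient at $z=1$ is
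$5\alpha_s^2/(96m^3)$ for $N_c=3$ \cite{Chung}, and one third of it is
longitudinal. The $P$-wave term follows from the same two graphs. Their
$d^{abc}$ part is gauge invariant by itself, so both polarization vectors may
be taken transverse to the axis. With $k$ and ${\bf p}$ along the axis, the
amplitude is proportional to
\[
\bar u\left[\frac{\sla\varepsilon\,\sla n\,\sla\varepsilon_K}{m-p_z}
-\frac{\sla\varepsilon_K\,\sla n\,\sla\varepsilon}{m+p_z}\right]v .
\]
The part antisymmetric in the polarizations multiplies
$\bar u\sla n\gamma_5v$, creates the spin singlet, and has weight $2/m$. The
symmetric part multiplies $\bar u\sla nv$, creates the triplet with $s_z=0$,
and has weight $2p_z/m^2$. The two spinor products have equal modulus, and
the two polarization sums are equal. The ratio of the rates is thus
$p_z^2/m^2$. By spin symmetry, the matrix element of $p_z\sigma_z$ for a
longitudinal $J/\psi$ equals $\Oe{\sP0}$. Therefore
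\begin{equation}
\tilde D_L(N,M)=\frac{5\alpha_s^2}{288\,m^3N}\;e^{E(N)}
\Big[\Oe{\sZ}+\frac{3}{m^2}\Oe{\sP0}+\dots\Big].
\label{DL}
\end{equation}
The dots denote matrix elements times $a^kL^j$ with $k\geq1$ and $j\leq k$.

\head{$J/\psi$ polarization at hadron colliders.}
In the ratio of (\ref{DL}) and (\ref{main}) the Sudakov factor cancels, and so
does the evolution from $M$ to $p_t$. For direct production by gluon
fragmentation,
\begin{equation}
\boxed{\ \frac{1-\lambda}{1+\lambda}=\frac{5\alpha_s}{6\pi N}\,
\frac{\Oe{\sZ}+3\,\Oe{\sP0}/m^2+\dots}{\Omega(N)}\ }
\label{lam}
\end{equation}
with dots as in (\ref{DL}). In this limit $\lambda$ depends on $p_t$ only
through the slope $N$ of the gluon spectrum, and it has no threshold double
logarithms. Spin-symmetry breaking \cite{BR,CGM} adds to $\tilde D_L$ a
matrix element of (\ref{J}). It obeys (\ref{rge}) too, and does not spoil the
cancellation.

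The change from \cite{CKL} is not small. For $\alpha_s=0.25$ and $N=5$ one has
$aN_cL^2\approx1.14$. In the double-logarithmic approximation, the exponent
$4/3$ then weakens the transverse $P$-wave term by a spurious factor $0.68$
relative to the $S$-wave term that it nearly cancels. Leaving a longitudinal
term unresummed overweights it by a factor of about three. Matrix elements
and polarizations obtained in this way should be re-examined.

Since $e^E>0$, the sign of the transverse rate is the sign of $\Omega$.
Resummation removes the mismatch between orders of perturbation theory noted
in \cite{CKL}, but it cannot make a negative $\Omega$ positive. Up to terms of
order $a\cP$, positivity requires
\begin{equation}
\Oe{\sS}_{\mu_\Lambda}\ \geq\ \frac{10}{b_0}\,\frac{\Oe{\sP0}}{m^2}\,
\ln\frac{\alpha_s(\mu_N)}{\alpha_s(\mu_\Lambda)}
\label{pos}
\end{equation}
wherever (\ref{Om}) applies. The exponent $4/3$ hides this condition, because
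it switches off the $P$-wave term at large $N$.

The transverse rate measures $\Oe{\sS}$ at the scale $\mu_N$, and the
cancellation invoked for weak polarization is the statement that this matrix
element is small there. For $N=5$, $\mu_N$ is about $1.1\,$GeV for bottomonium
but only $0.34\,$GeV for charmonium. For charmonium, (\ref{Om}) therefore
fixes the logarithms of the short-distance coefficients order by order, but
$F$ itself should be treated as non-perturbative. The factorization
(\ref{fact}) and the common evolution (\ref{rge}) do not rely on the expansion
of $F$ in local matrix elements.

\bigskip
Some things are not done here. The $\delta(1-z)$ part of (\ref{corr}) needs
the one-loop virtual amplitude through order $\epsilon$; it lies beyond NLL
accuracy. The single logarithms of the longitudinal rate are not resummed.
Corrections in $1/N$ are sizeable at $N\approx5$, so a comparison with data
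requires matching to the fixed-order polarized coefficients \cite{BR,MQZpol}
and including feed-down. No fit has been attempted.

\end{document}
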